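# Edge-Stabilizers for Capacitated Network Bargaining Games: Sparsity and Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge-stabilizer of a capacitated network bargaining game is a set of edges whose removal creates a stable outcome. Sanità and Verberk gave an $O(\Delta)$-approximation for finding a smallest one, where $\Delta$ is the maximum degree. We improve the ratio to $O(\min\{\Delta,\rho\omega\log n\})$, where $\omega$ is the maximum density of a subgraph and $\rho$ is the ratio between the largest and the smallest capacity. At the same time, we raise the share of the total value that the players are guaranteed to keep from $2/3$ to $1-\varepsilon$, for any fixed $\varepsilon>0$. We also give an $O(\omega\sqrt n)$-approximation for arbitrary capacities.

We complement these results with lower bounds. Unless P = NP, the ratio $\rho\omega\log n$ is optimal up to an absolute constant, and the exponent of $\sqrt n$ cannot be reduced. For every $\Delta\ge7$, no ratio below $\Delta-2$ is possible, even with unit weights and unit capacities.

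**Keywords:** Matching · Network bargaining · Approximation algorithms.

## 1 Introduction

This paper asks how few deals must be forbidden in a capacitated Network Bargaining Game before a stable outcome exists, and how much value the players lose as a result.

The game is due to Kleinberg and Tardos [12], and its capacitated form to Bateni et al. [3]. The players are the $n$ vertices of a graph $G=(V,E)$. An edge $e$ is a possible deal worth $w_e\ge0$, and player $v$ may close at most $c_v$ deals. An outcome consists of a $c$-matching and a division of the value of each of its edges. It is *stable* if no two players can both gain by switching to a new deal with each other.

Stable outcomes are governed by a linear program. Write $\nu^c(G)$ for the maximum weight of a $c$-matching, and put
$$\nu_f^c(G):=\max\{w^\top x:\ x(\delta(v))\le c_v\ \ \forall v\in V,\ \ 0\le x\le1\}.\tag{1}$$
A stable outcome exists precisely when $\nu^c(G)=\nu^c_f(G)$ [3, 12], and in that case $G$ itself is called *stable*.

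Stabilization through operations on the players is well understood. With unit capacities, a smallest set of players to remove can be found in polynomial time [1, 11, 13]. With general capacities, Sanità and Verberk [17] compute a smallest reduction of the capacities. Their solution keeps $2/3$ of the value, and this fraction is tight [13].

Less is known about removing deals, the *edge-stabilizer problem*. For unit weights and unit capacities, Bock et al. [5] proved it as hard to approximate as vertex cover. They also gave an $O(\omega)$-approximation, where $\omega$ is the largest ratio of edges to vertices in a subgraph. Sparsity was used for the related blocking-set problem in [14]. For weighted graphs, the best ratio we are aware of is $O(\Delta)$, obtained by Koh and Sanità [13] for unit capacities and by Sanità and Verberk [17, Theorem 11] in general. The proofs in [17] also show that this solution keeps $2/3$ of the value. Constant ratios for weighted graphs are ruled out in [13], unless P = NP. For constant-factor hardness, [17] also cites a personal communication of Gottschalk, which we have not seen.

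Since $\Delta$ can be $n-1$ even in a planar graph, three questions arise:

*(i) Can the dependence on $\Delta$ be avoided in sparse weighted graphs?*

*(ii) Can a small edge-stabilizer keep more than $2/3$ of the value?*

*(iii) What are the best possible approximation ratios?*

**Our results and techniques.** Our main result, Theorem 2 in Section 4, answers (i) and (ii) together. Let $\rho$ be the ratio between the largest and the smallest capacity, and let OPT be the minimum size of an edge-stabilizer. For every $\varepsilon\in(0,1)$ we compute an edge-stabilizer $F$ with
$$|F|=O\Big(\min\Big\{\frac{\Delta}{\varepsilon},\ \frac{\rho\,\omega\log n}{\varepsilon^2}\Big\}\Big)\cdot\mathrm{OPT}\qquad\text{and}\qquad \nu^c(G\setminus F)\ge(1-\varepsilon)\,\nu^c(G).$$
Here OPT is taken over all edge-stabilizers, whatever value they destroy. For weighted planar graphs with equal or bounded capacities, the worst-case ratio drops from $O(n)$ to $O(\log n)$. This is new already for unit capacities. When $\rho$ is large, Theorem 3 gives the ratio $O(\omega\sqrt n)$, without a guarantee on the value.

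Section 5 addresses (iii). The ratio $\rho\omega\log n$ is optimal up to an absolute constant, and for unrestricted capacities $n^{1/2-\delta}$ is out of reach even when $\omega\le12$ (Theorem 4). For unit weights, where the algorithm of [17] has ratio $\Delta$, no ratio below $\Delta-2$ is possible (Theorem 5). All these bounds assume only P ≠ NP.

Our algorithm starts from a minimum capacity reduction, as in [17]. The main new ingredient is a *reserve price* for each vertex, to which its dual value can be lowered at the cost of few edges. A vertex with a positive reserve price must be saturated, but it also has many usable edges. In a sparse graph, this lets us saturate it along a short path that avoids the most valuable deals.

Several supporting ideas are borrowed. Cutting long alternating paths at cheap edges is standard in approximate matching; see [15]. Short paths were derived from sparsity by Brodal and Fagerberg [6] for edge orientations. Looking at the best $O(\omega/\varepsilon)$ edges of each vertex recalls the matching sparsifiers of Solomon [18] and Chen [8]. The pendant edges and conflict paths of our first reduction are modelled on [4, 13]. Our second reduction encodes a covering problem in a Tutte set, as was done for additive stabilizers in [7].

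## 2 Preliminaries

**Problem definition.** A set $F\subseteq E$ is an *edge-stabilizer* if $G\setminus F:=(V,E\setminus F)$ is stable. The edge-stabilizer problem asks for a smallest one. For a multi-set $S$ of vertices, $G[c_S-1]$ arises from $G$ by subtracting from each capacity the multiplicity of that vertex in $S$. If it is stable, $S$ is a *capacity-stabilizer*.

**Notation.** Graphs are simple, weights are rational, and logarithms have base 2. Vertices of capacity zero play no role, so we discard them from the input and set $\rho:=c_{\max}/c_{\min}$. We write $E[U]$ for the edges inside $U\subseteq V$. The *density* $\omega:=\max_{U\neq\emptyset}|E[U]|/|U|$ is computable in polynomial time [9]. It is at most $\Delta/2$, and it is less than 3 in planar graphs.

The degree of $v$ in an edge set $M$ is $d^M_v$. A $c$-matching $M$ *saturates* $v$ if $d_v^M=c_v$ and *exposes* $v$ if $d^M_v=0$. For a vector $f$ and a set $X$ we write $f(X):=\sum_{i\in X}f_i$.

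**Duality.** The dual of (1) is
$$\min\{c^\top y+1^\top z:\ y_u+y_v+z_{uv}\ge w_{uv}\ \ \forall uv\in E,\ \ y,z\ge0\}.\tag{2}$$
We call $y_v$ the *price* of $v$. A $c$-matching $M$ and a vector $y\ge0$ form a *priced matching* if

- (P1) $y_u+y_v\le w_{uv}$ for all $uv\in M$, and
- (P2) $y_v=0$ for every unsaturated vertex $v$.

An edge $uv\notin M$ is *violated* if $y_u+y_v<w_{uv}$.

**Proposition 1.**

*(a) The violated edges of a priced matching $(M,y)$ form an edge-stabilizer $F$, and $\nu^c(G\setminus F)=w(M)$.*

*(b) Let $F$ be an edge-stabilizer and $M$ a maximum-weight $c$-matching of $G\setminus F$. Then there is a priced matching $(M,y)$ whose violated edges all lie in $F$. For unit capacities, we may require equality in (P1).*

*Proof.* For (a), set $z_{uv}=w_{uv}-y_u-y_v$ on $M$ and $z=0$ elsewhere. Then $(y,z)$ is feasible for (2) in $G\setminus F$ and is complementary to $M$. For (b), take an optimal dual solution for $G\setminus F$ and apply complementary slackness. With unit capacities the constraints $x\le1$ are redundant, so we may take $z=0$. ∎

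### 2.1 Fractional Odd Cycles

A basic solution $x$ of (1) is half-integral. Its edges of value $\frac12$ form vertex-disjoint odd cycles, and $x(\delta(v))=c_v$ for every vertex $v$ on them [17, Theorem 3]. Let $\gamma=\gamma(G)$ be the least number of these *fractional cycles* in an optimal basic solution. We use the following results.

**Theorem 1** (Sanità and Verberk [17]).

*(a) An optimal basic solution with $\gamma$ fractional cycles can be found in polynomial time* (their Theorem 4).

*(b) Every capacity-stabilizer has size at least $\gamma$* (their Lemma 1).

*(c) Every edge-stabilizer has size at least $\gamma/2$* (their Lemma 2).

*(d) For unit weights, every minimum edge-stabilizer $F$ satisfies $\nu^c(G\setminus F)=\nu^c(G)$* (their Theorem 12; the unit-capacity case is from [5]).

Let $x$ be as in (a), let $(y,z)$ be optimal for (2), and let $S$ consist of one vertex from each fractional cycle. Let $N$ consist of the edges with $x_e=1$ and, for each fractional cycle $C$, the perfect matching of the path $C-S$. We call $(N,S,y)$ a *rounding* of $G$. Complementary slackness gives:

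- (R1) $y_u+y_v\le w_{uv}$ for $uv\in N$, and $y_u+y_v\ge w_{uv}$ for $uv\notin N$.
- (R2) $d^N_v=c_v-1$ for $v\in S$, and $d_v^N=c_v$ for $v\notin S$ with $y_v>0$.

Thus $(N,y)$ is a priced matching of $G[c_S-1]$ without violated edges. In particular, $N$ has maximum weight there.

## 3 Key Combinatorial Tools

Throughout this section we fix a rounding $(N,S,y)$ and integers $q,K\ge1$. The first lemma shows that almost all of the value lost by rounding can be recovered with few changes.

**Lemma 1.** *One can compute in polynomial time a $c$-matching $M_0$ with $|M_0\triangle N|\le2q\gamma$ and $w(M_0)\ge(1-2/q)\,\nu^c(G)$.*

*Proof.* Let $M^*$ be a maximum-weight $c$-matching. At each vertex, form as many disjoint pairs of incident edges as possible, each with one edge of $M^*\setminus N$ and one of $N\setminus M^*$. Following the pairs decomposes $M^*\triangle N$ into alternating trails.

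Let $S'$ be the set of vertices of $S$ that $M^*$ saturates. By (R2), exactly one edge $e_v$ of $M^*\triangle N$ is unpaired at each $v\in S'$, and $e_v\in M^*$. Follow the trail that starts at $v$ with $e_v$. If it has at least $q$ edges of $N$, mark a cheapest one among the first $q$. Let $Z$ be the set of marked edges. A trail has at most two ends, so $w(Z)\le2w(N)/q$.

Deleting $Z$ breaks the trails into pieces. Let $P$ be the union of the pieces that contain some $e_v$, and let $Q$ be the union of the others. Define
$$M_0:=(N\setminus Z)\triangle P,\qquad M':=(N\setminus Z)\triangle Q.$$
The piece containing $e_v$ has at most $2q-1$ edges. Hence $|M_0\triangle N|=|P|+|Z|\le2q\gamma$.

Both $M_0$ and $M'$ lie in $N\cup M^*$ and contain at most one edge of each pair. Their degrees at $v$ are therefore at most $\max\{d^N_v,d^{M^*}_v\}$, so both are $c$-matchings. In addition, $M'$ avoids $e_v$ for every $v\in S'$. So $M'$ is feasible in $G[c_S-1]$, and $w(M')\le w(N)$. Finally,
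$$w(M_0)+w(M')=w(M^*)+w(N)-w(Z),$$
which gives $w(M_0)\ge w(M^*)-w(Z)\ge(1-2/q)\,w(M^*)$. ∎

Next we describe which matchings close to $N$ can be made stable cheaply. The *offer* of an edge $uv$ to $v$ is $w_{uv}-y_u$. The *reserve price* $p_v$ is the $(c_v+K)$-th largest offer to $v$, counted with multiplicity, if that offer exists and is positive. Otherwise $p_v:=0$. Put
$$B:=\{v:p_v>0\},\qquad w'_{uv}:=w_{uv}-p_u-p_v,\qquad H:=\{e\in E:w'_e\ge0\}.\tag{3}$$

**Lemma 2.**

*(a) We have $p\le y$ and $N\subseteq H$. Every $v\in B$ satisfies $d^H_v\ge c_v+K$.*

*(b) Given a $c$-matching $M\subseteq H$ that saturates $B$, one can compute in polynomial time an edge-stabilizer $F$ with $\nu^c(G\setminus F)=w(M)$ and*
$$|F|\le(K+\omega)\,(\gamma+2|M\triangle N|).$$

*Proof.* (a) By (R1), only edges of $N$ can offer $v$ more than $y_v$. There are at most $c_v$ of them, so $p_v\le y_v$. Now (R1) gives $N\subseteq H$. If $v\in B$, at least $c_v+K$ edges $uv$ satisfy $w_{uv}\ge y_u+p_v\ge p_u+p_v$.

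(b) Let $U$ consist of $S$ and the endpoints of $M\triangle N$. Set $y'_v:=p_v$ for $v\in U$ and $y'_v:=y_v$ otherwise.

The pair $(M,y')$ is a priced matching. Condition (P1) holds on $M\cap N$ because $y'\le y$. It holds on $M\setminus N$ because these edges lie in $H\cap E[U]$. For (P2), let $v$ be unsaturated by $M$. If $v\in U$, then $y'_v=p_v=0$, since $v\notin B$. If $v\notin U$, then $v$ is unsaturated by $N$ and lies outside $S$, so $y_v=0$ by (R2).

Let $F$ be the set of violated edges. By Proposition 1(a), only the bound on $|F|$ remains. At most $\omega|U|$ edges of $F$ lie inside $U$. Every other edge of $F$ is outside $M\triangle N$, and hence outside $N$. By (R1), it has one endpoint $v\in U$ and one endpoint $u\notin U$, and
$$p_v<w_{uv}-y_u\le y_v.$$
For such a vertex $v$ we have $y_v>0$. By (R1) and (R2), at least $c_v-1$ edges of $N$ offer $v$ at least $y_v>p_v$. In total, at most $c_v+K-1$ edges offer $v$ more than $p_v$. So at most $K$ edges of $F$ join $v$ to $V\setminus U$, and $|F|\le(K+\omega)|U|$. ∎

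The last lemma saturates $B$. The *deficit* of a $c$-matching $M$ is $\sum_{v\in B}(c_v-d_v^M)$.

**Lemma 3.** *Let $K\ge8(q+1)\rho\omega$, and let $M_1\subseteq H$ be a $c$-matching of deficit $k_1$. One can compute in polynomial time a $c$-matching $M\subseteq H$ that saturates $B$ and satisfies*
$$|M\triangle M_1|\le k_1(4\log n+2),\qquad w'(M)\ge(1-1/q)\,w'(M_1).$$

*Proof.* List the edges of $M_1$ as $e_1,e_2,\dots$, with $w'$-weights $a_1\ge a_2\ge\cdots$, and let $a_i:=0$ for $i>|M_1|$. Starting from $M=M_1$, we lower the deficit one unit at a time.

Suppose the current deficit is $k\ge1$. We grow an alternating forest in rounds. In round 0, the unsaturated vertices of $B$ become roots and are labelled *even*. In round $t\ge1$, the edges $e_i$ with $i\le qk2^t$ are *protected*. We go through the vertices $v$ labelled even in round $t-1$, and through their edges $vu\in H\setminus M$. Whenever $u$ is still unlabelled, we do the following.

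1. Label $u$ *odd*, with parent $v$. If $u$ is unsaturated, stop.
2. For each unprotected edge $uv'\in M$ with $v'$ unlabelled, label $v'$ even, with parent $u$. If $v'\notin B$, stop.

When the search stops, the last labelled vertex lies outside $B$. Let $T$ be the forest path from its root to it. Then $M\triangle T$ is a $c$-matching in $H$ of deficit $k-1$, and it replaces $M$.

Let $X_t$ and $Y_t$ be the sets of even and odd vertices after round $t$.

*Claim. If round $t$ ends without a stop, then $c(X_t)\ge k2^t$.*

This is clear for $t=0$, so let $t\ge1$. Consider an edge $uv'\in M$ with $u\in Y_t$ that is unprotected in round $t$. It was unprotected in all earlier rounds, so $v'$ is labelled. Moreover, $v'$ is not odd, because the first of $u,v'$ to become odd would have made the other even. All odd vertices are saturated, and therefore
$$c(Y_t)\le c(X_t)+2qk2^t.$$
Since $X_{t-1}\subseteq B$, each of its vertices has at least $K$ edges in $H\setminus M$, by Lemma 2(a). All these edges lie inside $X_t\cup Y_t$, so $K|X_{t-1}|\le2\omega|X_t\cup Y_t|$. Passing from cardinalities to capacities,
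$$K\,c(X_{t-1})\le2\rho\omega\,\big(c(X_t)+c(Y_t)\big)\le4\rho\omega\,\big(c(X_t)+qk2^t\big).$$
By induction, the left-hand side is at least $4\rho\omega(q+1)k2^t$. This proves the claim.

We have $c(B)\le2|E|<n^2$ by Lemma 2(a). So the search stops within $2\log n+1$ rounds, and $T$ has at most $4\log n+2$ edges. This gives the first bound.

For the second, note that $T$ contains at most one edge of $M$ from each round $t$. If this edge belongs to $M_1$, its $w'$-weight is at most $a_{qk2^t}$. Each value of $k$ occurs only once. Since the sequence $(a_i)$ is non-increasing, $\sum_{k\ge1}a_{jk}\le w'(M_1)/j$ for every integer $j\geq1$. Hence the final matching satisfies
$$w'(M_1\setminus M)\le\sum_{t\ge1}\sum_{k\ge1}a_{qk2^t}\le\sum_{t\ge1}\frac{w'(M_1)}{q2^t}=\frac{w'(M_1)}q.$$
As $w'\ge0$ on $H$, the lemma follows. ∎

## 4 Edge-Stabilizer

The three lemmas combine into the following algorithm.

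> **Algorithm 1** (stabilization with reserve prices)
>
> 1. Set $q:=\lceil3/\varepsilon\rceil$. Compute a rounding $(N,S,y)$ and the matching $M_0$ of Lemma 1.
> 2. For each $K\in\{\Delta,\ \lceil8(q+1)\rho\omega\rceil\}$:
>    - compute $p$, $B$ and $H$ as in (3), and set $M_1:=M_0\cap H$;
>    - if $B=\emptyset$, set $M:=M_1$; otherwise obtain $M$ from Lemma 3;
>    - obtain an edge-stabilizer from $M$ by Lemma 2(b).
> 3. Return the smaller of the two edge-stabilizers.

**Theorem 2.** *For every $\varepsilon\in(0,1)$, Algorithm 1 finds in polynomial time an edge-stabilizer $F$ such that*

*(a) $|F|=O\big(\min\{\Delta/\varepsilon,\ \rho\omega\log n/\varepsilon^2\}\big)\cdot\gamma(G)$, where $\gamma(G)\le2\,\mathrm{OPT}$;*

*(b) $\nu^c(G\setminus F)\ge(1-\varepsilon)\,\nu^c(G)$.*

*Proof.* The inequality $\gamma\le2\,\mathrm{OPT}$ is Theorem 1(c). We bound the size for each choice of $K$.

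*Case 1: $K=\Delta$.* No vertex has $c_v+K$ offers. So $p=0$, $B=\emptyset$ and $M=M_0$. Lemma 2(b) gives a stabilizer of size at most $(\Delta+\omega)(1+4q)\gamma=O(\Delta\gamma/\varepsilon)$.

*Case 2: $K=\lceil8(q+1)\rho\omega\rceil$.* Since $p\le y$, the deficit of $N$ is at most $\gamma$ by (R2). Since $N\subseteq H$, we have $M_1\triangle N\subseteq M_0\triangle N$. So the deficit of $M_1$ is at most $\gamma+4q\gamma$, and Lemma 3 gives $|M\triangle N|=O(q\gamma\log n)$. Lemma 2(b) now gives a stabilizer of size $O(q^2\rho\omega\gamma\log n)$. This proves (a).

The proof of (b) is the same in both cases. As $M$ saturates every vertex with $p_v>0$,
$$w(M)=w'(M)+c^\top p.$$
The edges of $M_0\setminus M_1$ have negative $w'$-weight, so
$$w(M_0)\le w'(M_0)+c^\top p\le w'(M_1)+c^\top p.$$
Together with $w'(M)\ge(1-1/q)\,w'(M_1)$ and Lemma 1, this yields
$$\nu^c(G\setminus F)=w(M)\ge(1-1/q)\,w(M_0)\ge(1-3/q)\,\nu^c(G)\ge(1-\varepsilon)\,\nu^c(G).\qquad∎$$

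When the capacities differ widely, another argument gives a bound that is independent of $\rho$.

**Theorem 3.** *An edge-stabilizer of size at most $3\omega\sqrt{n\gamma(G)}$ can be found in polynomial time. In particular, there is an $O(\omega\sqrt n)$-approximation for arbitrary capacities.*

*Proof.* Let $\gamma=\gamma(G)\ge1$ and $\theta:=\omega\sqrt{n/\gamma}$. Let $Z$ be the set of vertices of degree greater than $\theta$ in $G$. Then $|Z|\le2\omega n/\theta$, and so $|E[Z]|\le2\omega\sqrt{n\gamma}$.

We maintain a subgraph $G'$ with $\gamma(G')\le\gamma$, starting from $G'=G$. Apply Theorem 1(a) to $G'$. If some fractional cycle lies inside $Z$, delete an edge $e$ of that cycle and repeat.

To see that the invariant persists, take a rounding $(N,S,y)$ of $G'$ in which $S$ contains an endpoint of $e$. Then $e\notin N$. So $(N,y)$ is a priced matching of $(G'\setminus e)[c_S-1]$ without violated edges, and $S$ is a capacity-stabilizer of $G'\setminus e$. By Theorem 1(b), $\gamma(G'\setminus e)\le|S|\le\gamma$.

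After at most $|E[Z]|$ deletions, every fractional cycle has a vertex outside $Z$. Take a rounding with $S\cap Z=\emptyset$, and lower the prices on $S$ to zero. The result is a priced matching of $G'$ whose violated edges all meet $S$. Deleting these at most $\theta\gamma=\omega\sqrt{n\gamma}$ edges makes the graph stable. The ratio follows from Theorem 1(c). ∎

## 5 Hardness of Approximation

### 5.1 Sparse Instances

We first build a sparse gadget in which leaving one particular vertex without an outside partner is expensive. Let $\rho,k,h\ge1$ be integers, and put $W:=(2\rho+5)h$.

A *cell* consists of a $K_4$, a *hub*, and $\rho$ numbered *ports*. A *bridge* joins the hub to one vertex of the $K_4$. The bridge and the edges of the $K_4$ have weight $2W$. The hub is joined to each port by an edge of weight $W$. All these edges are *heavy*. The hub has capacity $\rho$, and all other vertices have capacity 1. The $K_4$ and the hub form the *body* of the cell. A *standard matching* of the cell consists of all hub–port edges and a perfect matching of the $K_4$.

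Take the rooted tree whose root has rank $h$, and in which a node of rank $j$ has one child of each rank $1,\dots,j-1$. It has $2^{h-1}$ nodes. At every node place $\rho k$ cells, $k$ of each colour $1,\dots,\rho$.

For each cell at a node $b$ of rank $j$, join its $i$-th port to all body vertices of all other cells of colour $i$ at $b$ or at the parent of $b$. These *light* edges have weight $j$. Finally, add a *terminal* $t$ of capacity 1. It belongs to no cell, but we treat it as a body vertex of colour 1 at the root and give it the corresponding light edges.

**Lemma 4.** *Suppose the gadget is attached to the rest of an instance $G$ only through $t$. Let $F$ be an edge-stabilizer and $M$ a maximum-weight $c$-matching of $G\setminus F$. If $M$ does not match $t$ to a vertex outside the gadget, then $F$ contains at least $\rho kh$ edges of the gadget.*

*Proof.* Take $y$ from Proposition 1(b). Call a cell *damaged* if $F$ contains one of its heavy edges or an edge at one of its ports. Each edge damages at most one cell.

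*Claim. In an undamaged cell, every port is matched to the hub and has price 0, and every body vertex has price at least $W$.*

The heavy edges of $M$ in the cell have total weight $W$ times the body capacity they use. This is at most $(\rho+4)W$, the weight of a standard matching. Suppose it is smaller, and replace all edges of $M$ that meet the cell by a standard matching. This gains at least $W$ on heavy edges and loses at most $(2\rho+4)h<W$ on light edges, a contradiction. So heavy edges saturate the body. By parity the bridge is unused, and $M$ contains a standard matching.

By (P1), the prices in the $K_4$ sum to at most $4W$. Its four unmatched edges form two perfect matchings and are not violated, so each has price sum exactly $2W$. The ends of a matched edge of the $K_4$ therefore have equal prices, and (P1) forces all four prices to equal $W$. The bridge is not violated, so the hub has price at least $W$. By (P1), the ports have price 0. This proves the claim.

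Fix $j\in\{1,\dots,h\}$. We show that some body vertex at a node of rank at least $j$, possibly $t$, has price less than $j$. Suppose not. Then all these vertices are saturated, and by (P1) none is matched to a port at a node of rank less than $j$. Let $s$ be the number of cells at nodes of rank at least $j$. A body has total capacity $\rho+4$ and contains at most two edges of $M$, so it is matched to at least $\rho$ ports. The terminal needs one more port. This requires $\rho s+1$ ports, while only $\rho s$ are available.

Let $v$ be such a vertex, at node $a$. Let $b$ be the node of rank $j$ among $a$ and its children. Every cell at $b$ either contains $v$, or has a port joined to $v$ by a light edge of weight $j$. If the cell were undamaged, the claim would give $y_v\ge j$ in both cases. So all $\rho k$ cells at $b$ are damaged. Summing over $j$ proves the lemma. ∎

**Theorem 4.** *It is NP-hard to approximate the edge-stabilizer problem*

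*(a) within $\frac1{600}\rho\,\omega\log n$ on instances with capacities in $\{1,\rho\}$ and density at most $\omega$, for all fixed integers $\rho\ge1$ and $\omega\ge12$;*

*(b) within $n^{1/2-\delta}$ on instances of density at most 12, for every fixed $\delta>0$.*

*Proof.* By [10], it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which no assignment satisfies more than $8/9$ of the clauses. Take such a formula with $m$ clauses, and put $R:=\rho kh$.

For each clause, create a gadget and three *literal vertices*. Join each literal vertex to the terminal by an edge of weight $h$, and to a private pendant vertex by an edge of weight $3h$. Join every two complementary literal vertices by $R$ internally disjoint paths of length three, whose edges have weight $3h$. All vertices outside the gadgets have capacity 1.

The density is at most $10k+2$, since the edges can be assigned to endpoints so that no vertex receives more than that. Indeed, give each port all its edges, of which there are at most $10k+2$. Give the path edges to inner path vertices. After these edges are removed, all degrees are at most 4.

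*Case 1: the formula is satisfiable.* Fix a satisfying assignment, and choose a true literal in each clause. Define a priced matching as follows.

- Match each chosen literal vertex to its terminal, with prices $0$ and $h$ respectively.
- Match each other literal vertex to its pendant vertex, and give it price $3h$. All pendant vertices get price 0.
- On each path, match the middle edge. The inner vertex next to the true literal gets price $3h$, and the other gets 0.
- In each cell, use a standard matching, with price $W$ on the body and 0 on the ports.

Only the pendant edges of the chosen literal vertices are violated. So $\mathrm{OPT}\le m$.

*Case 2: at most $8m/9$ clauses can be satisfied.* Let $F$ be an edge-stabilizer, and take $(M,y)$ from Proposition 1(b). Call a literal vertex *chosen* if it is matched to its terminal. Let $m_1$ count the clauses without a chosen vertex, and let $m_2$ count the complementary pairs of chosen vertices. Dropping one member of each pair leaves consistent literals in at least $m-m_1-m_2$ clauses. Hence $m_1+m_2\ge m/9$.

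By Lemma 4, each of the $m_1$ clauses contributes $R$ edges to $F$. Now take a path $a,b,b',a'$ between complementary chosen vertices. By (P1), $y_a+y_{a'}\le2h$. The vertices $b,b'$ are matched to each other or both exposed, so $y_b+y_{b'}\le3h$. The edges $ab$ and $a'b'$ have total weight $6h$, so one of them is violated. Thus each of the $m_2$ pairs contributes $R$ further edges, and $\mathrm{OPT}\ge Rm/9$.

The gap between the two cases is $R/9$. For (a), take $k:=\lfloor(\omega-2)/10\rfloor\ge\omega/21$ and $h:=\lceil\log m\rceil$. Then $n=O(m^2\log m)$, so $n\le m^3$ for large $m$, and $R/9\ge\rho\omega\log n/567$. For (b), take $k=h=1$ and $\rho:=m^d$. Then $n=O(m^{2d+1})$, and the gap $m^d/9$ exceeds $n^{1/2-\delta}$ for a large enough constant $d$ and large $m$. ∎

### 5.2 Unit-Weight Instances

In *Label Cover* we are given a bipartite graph on a set of variables, an alphabet $\Sigma$, and a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge, or *constraint*, $uv$. A labelling $\ell$ satisfies $uv$ if $\pi_{uv}(\ell(u))=\ell(v)$. For every $\eta>0$ there is an alphabet for which it is NP-hard to distinguish satisfiable instances from those in which no labelling satisfies more than an $\eta$ fraction of the constraints [2, 16].

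**Theorem 5.** *For every fixed $\Delta\ge7$ and $\delta>0$, it is NP-hard to approximate the edge-stabilizer problem within $\Delta-2-\delta$ on graphs with maximum degree at most $\Delta$, unit weights and unit capacities.*

*Proof.* Let $D:=\Delta-2$. Choose $\beta>0$ so small that $D(1-3\beta)/(1+\beta)>D-\delta$. Set $L:=\lceil2D/\beta\rceil$ and $r:=\lceil2L/\beta\rceil$, and fix $0<\eta<\beta/r^2$. Take a Label Cover instance for this $\eta$, with $m_0$ constraints. Write $\deg(v)$ for the number of constraints at a variable $v$. Make $r$ copies of each constraint, called *requests*, and let $m:=rm_0$.

*Construction.* All cliques below have order $D+1$ or $D+2$, according to the stated parity.

- **Stores.** Each pair $(v,a)$ of a variable and a label has $L\deg(v)$ stores. A store consists of a connected $D$-regular bipartite graph with sides $P,Q$ of size $Dm|\Sigma|$, and an even clique joined by one edge to a vertex of $P$.
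- **Centres.** Each request has a centre. This is a row of cliques $C_a$, $a\in\Sigma$, in which consecutive cliques are joined by one edge. The first clique is odd and the others are even.
- **Options.** Each request, say a copy of $uv$, has one option for each $a\in\Sigma$. The option has a *gate*, adjacent to one vertex of $C_a$, and a *head*, adjacent to the gate. It also has copies $(P_1,Q_1),\dots,(P_J,Q_J)$ of $K_{D,D}$, one for each store of $(u,a)$ and of $(v,\pi_{uv}(a))$. The head is adjacent to all of $Q_1$. For $j<J$, a perfect matching joins $P_j$ to $Q_{j+1}$. Each vertex of $P_j$ has one edge, called a *wire*, to the side $Q$ of the $j$-th of these stores.

Edges leaving a clique have distinct ends in it, and wires entering a store have distinct ends in it. The resulting graph $G$ has maximum degree at most $D+2$.

Choose one option for each request. A centre together with the chosen gate has a perfect matching: use the edges of the row up to the chosen clique, then the edge to the gate, and complete inside the cliques. Match every other gate to its head. Match each $K_{D,D}$, and both parts of each store, perfectly. This exposes exactly the $m$ chosen heads.

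Let $A$ consist of all gates and all sides $Q$ and $Q_j$. The components of $G-A$ are the centres, the heads, and the vertices of the sides $P$ and $P_j$, each with its attached clique if it has one. These $|A|+m$ components are all odd. It follows that every maximum matching exposes exactly $m$ vertices and matches $A$ into distinct components. In each component, exactly one vertex, its *base*, is not matched within the component.

*Case 1: the instance is satisfiable.* Choose the options according to a satisfying labelling $\ell$, and take the matching above. Give price 0 to the chosen heads. In the chosen options and in the stores of the pairs $(v,\ell(v))$, give price 0 to the $P$-sides and price 1 to the $Q$-sides. All other prices are $\frac12$. The violated edges are the gate–head edges of the chosen options and the edge to the clique in each of these stores. So
$$\mathrm{OPT}\le m+2Lm_0\le(1+\beta)m.$$

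*Case 2: no labelling satisfies more than $\eta m_0$ constraints.* We show that $\mathrm{OPT}\ge(1-3\beta)Dm$, which proves the theorem. Let $F$ be a minimum edge-stabilizer. Take $(M,y)$ from Proposition 1(b), with equality in (P1). By Theorem 1(d), $M$ is a maximum matching of $G$.

Call a vertex *low* if its price is below $\frac12$, and *high* if it is above $\frac12$. Exposed vertices are low. A matched vertex is low exactly when its partner is high. Every edge from a low vertex to a non-high vertex lies in $F$.

An option is *active* if its head is low, its gate is not high, and each $P_j$ contains a low vertex. The gate of an active option cannot be matched to the head, so it is matched to the centre. Hence each request has at most one active option.

*Claim 1. If $\alpha$ options are active, then $|F|\ge D(m-\alpha)$.*

We assign a *surplus* $\sigma$ to three kinds of vertex-disjoint parts. A clique has $\sigma=1$ if it has more low than high vertices, and $\sigma=0$ otherwise. For an option, or for the bipartite graph of a store, $\sigma$ is the number of its low vertices outside $A$ minus the number of its high vertices in $A$.

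The number of components of $G-A$ with a low base is $m$ plus the number of high vertices in $A$. Each such component has more low than high vertices. So it contains a clique of surplus 1 or a low vertex outside the cliques. Thus the surpluses sum to at least $m$. It suffices to show that each part contains at least $D\sigma$ edges of $F$, or at least $D(\sigma-1)$ if it is an active option.

Consider a clique with $s$ low, $t<s$ high and $u$ other vertices. It contains at least $\binom s2+su$ edges of $F$. We have $D\le s+t+u-1\le2(s-1)+u$, and
$$\tbinom s2+su-\big(2(s-1)+u\big)=(s-1)\big(\tfrac s2+u-2\big).$$
This is nonnegative if $s=1$ or $u\ge1$. If $u=0$, then $D\ge5$ forces $s\ge4$, and it is nonnegative again.

Consider the bipartite graph of a store, with $s$ low vertices in $P$ and $t$ high vertices in $Q$. By regularity it contains at least $D(s-t)$ edges of $F$.

Consider an option, with $s_j$ low vertices in $P_j$ and $t_j$ high vertices in $Q_j$. The number of edges of $F$ between $P_j$ and $Q_j$ is at least
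$$s_j(D-t_j)=D(s_j-t_j)+t_j(D-s_j)\ge D(s_j-t_j)+\max\{t_j-s_j,0\}.$$
So the option contains at least $D\sum_j(s_j-t_j)$ edges of $F$. This is always at least $D(\sigma-1)$. It is at least $D\sigma$ unless the head is low and the gate is not high. In that case an inactive option has $s_i=0$ for some $i$. Now $F$ also contains $D-t_1$ edges from the head to $Q_1$, and at least $s_j-t_{j+1}$ edges from $P_j$ to $Q_{j+1}$. The count therefore exceeds $D\sum_j(s_j-t_j)$ by at least
$$(D-t_1)+\sum_{j\le i}(t_j-s_j)+\sum_{j<i}(s_j-t_{j+1})=D-s_i=D.$$
This proves Claim 1.

*Claim 2. If a store contains no edge of $F$, then its side $Q$ has no high vertex.*

If the clique had a low vertex, all its other vertices would be high, but at most two of them could have a low partner. So it has no low vertex, and hence no exposed vertex. By parity it is matched internally, so it has no high vertex either. Its neighbour in $P$ is therefore not low.

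Let $P'\neq\emptyset$ be the set of non-low vertices of $P$, and let $Q'$ be the set of non-high vertices of $Q$. Then $M$ matches $P'$ into $Q'$, so $|P'|\le|Q'|$. All neighbours of $Q'$ in $P$ lie in $P'$. By regularity, no edge of the bipartite graph leaves $P'\cup Q'$. By connectivity, $Q'=Q$. This proves Claim 2.

Suppose now that $|F|<(1-3\beta)Dm$. By Claim 1, more than $3\beta m$ requests have an active option. At most $2|F|/L\le\beta m$ options have $L/2$ or more wires in $F$. So more than $2\beta m_0$ constraints have a copy with an active option that has fewer than $L/2$ wires in $F$. Call these constraints *good*.

Let $\Lambda_v$ be the set of labels $a$ such that at least half of the stores of $(v,a)$ contain an edge of $F$. By Claim 2, an active option has a wire in $F$ for each of its stores that contains no edge of $F$. So every good constraint $uv$ has a label $a\in\Lambda_u$ with $\pi_{uv}(a)\in\Lambda_v$. Moreover,
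$$\sum_{uv}\big(|\Lambda_u|+|\Lambda_v|\big)=\sum_v\deg(v)\,|\Lambda_v|\le\frac{2|F|}L\le\beta rm_0.$$
Hence at least $\beta m_0$ good constraints satisfy $|\Lambda_u|+|\Lambda_v|\le r$. Give each variable $v$ a uniformly random label from $\Lambda_v$, or any label if $\Lambda_v$ is empty. In expectation this satisfies at least $\beta m_0/r^2>\eta m_0$ constraints, a contradiction. ∎

We end with some remarks. Since $\omega\le\Delta/2$, Theorem 5 also shows that the $O(\omega)$ ratio of Bock et al. [5] is optimal up to a constant. Together with their algorithm, Theorem 4(a) shows that for unit capacities, allowing weights costs a factor of order $\log n$.

The loss of $\varepsilon$ in Theorem 2 cannot be removed. The graphs in [17, Theorem 13] are planar, have unit capacities and satisfy $\mathrm{OPT}\le2$, yet keeping their full value requires deleting $\Omega(n)$ edges.

Three questions remain open. We do not know the exact threshold between $\Delta-2$ and $\Delta$ for unit weights. We do not know whether the size bound of Theorem 3 can be combined with a $1-\varepsilon$ guarantee on the value. Finally, our hard instances are not planar, so they do not exclude a constant ratio for planar graphs.
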